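# A three-step proof of the Groenewold–Van Hove theorem for the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotay, Grundling and Hurst proved that a nontrivial spin representation cannot be extended from the polynomials of degree at most one on $S^2$ to any larger Lie algebra of polynomials. We prove this in less than a page, using only the Leibniz rule and elementary linear algebra. The argument treats all such Lie algebras at once and applies to every finite-dimensional representation.

## 1. The theorem

Let $S^2$ be the sphere $S_1^2+S_2^2+S_3^2=s^2$, where $s>0$, with Poisson bracket
$$\{S_1,S_2\}=S_3,\qquad \{S_2,S_3\}=S_1,\qquad \{S_3,S_1\}=S_2 .$$
Let $\mathcal P$ be the space of real polynomial functions on $S^2$, and let $\mathcal P^1=\operatorname{span}\{1,S_1,S_2,S_3\}$. A *subalgebra* is a linear subspace closed under the Poisson bracket. It need not be closed under multiplication.

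Following [GGH], a *quantization* of a subalgebra containing $\mathcal P^1$ is a linear map $Q$ from that subalgebra to self-adjoint operators on a Hilbert space, such that $Q(1)=I$ and
$$Q(\{f,g\})=-i\,[Q(f),Q(g)]. \tag{1}$$
It is *admissible* if it is irreducible on $\mathcal P^1$. As in [GGH, §2] and [GGG], this means that the $Q(S_k)$ generate an irreducible unitary representation of $\mathrm{SU}(2)$. Irreducible unitary representations of compact groups are finite-dimensional, so all the operators $Q(f)$ are then matrices. An admissible quantization is *trivial* if it has spin $0$, that is, if $Q(S_1)=Q(S_2)=Q(S_3)=0$.

Every spin representation gives an admissible quantization of $\mathcal P^1$. The theorem of Gotay, Grundling and Hurst says that one can go no further.

**Theorem A** ([GGH, Theorems 2, 5 and 6]).

(a) *Neither $\mathcal P$ nor $C^\infty(S^2)$ has a nontrivial admissible quantization.*

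(b) *No subalgebra $\mathcal A$ with $\mathcal P^1\subsetneq\mathcal A\subseteq\mathcal P$ has a nontrivial admissible quantization.*

We prove the following statement, which assumes neither irreducibility, nor self-adjointness, nor $Q(1)=I$.

**Theorem B.** *Let $\mathcal A\subseteq\mathcal P$ be a subalgebra that contains $S_1,S_2,S_3$ and is not contained in $\mathcal P^1$. Let $V$ be a finite-dimensional complex vector space, and let $Q:\mathcal A\to\operatorname{End}V$ be a real-linear map satisfying (1). Then $Q(S_1)=Q(S_2)=Q(S_3)=0$.*

Theorem A follows immediately. In the case of $C^\infty(S^2)$, first restrict $Q$ to $\mathcal P$.

## 2. Earlier proofs and what is new

**The original proof.** The argument in [GGH] first uses tensor operators to determine the possible values of $Q$ on quadratic and cubic polynomials. Quantizing two bracket identities then gives (a). For (b), it shows that $\mathcal A$ contains the subalgebra $\mathcal O$ of odd polynomials, through a nonvanishing result for sums involving Clebsch–Gordan coefficients. It then rules out $\mathbb R\oplus\mathcal O$ by two computer algebra calculations. Low spins are treated separately.

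**Later proofs of (a).** Ginzburg and Montgomery [GM] observed that, for a compact connected symplectic manifold $M$, every finite-dimensional representation of $C^\infty(M)$ vanishes on brackets. They credit the underlying theorem on ideals to Avez.

Gotay, Grabowski and Grundling [GGG] proved the polynomial analogue, which gives the shortest earlier proof of (a) known to me. They pass from a Lie ideal of finite codimension to a maximal associative ideal, apply two lemmas of Grabowski, and compute $\{\mathcal P,\mathcal P\}$ with Avez's symplectic Laplacian. Part (a) also follows from the simplicity theorem of Leuenberger and Regeta for Danielewski surfaces [LR, Proposition 10]. See [GGK] for related results on coadjoint orbits.

These results concern the full algebra of smooth or polynomial functions, and they do not give (b). In particular, the argument of [GGG] needs closure under multiplication, which fails for $\mathbb R\oplus\mathcal O$. The only earlier proof of (b) known to me is the original one, to which the surveys [GGT, Go] refer.

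**What is new.** We give one elementary proof of both (a) and (b). It shows that a high power of $S_1+iS_2$ lies in the kernel of $Q$, and then descends inside the kernel to $S_3$. The descent uses only the conjugate of that power and the linear functions, so it works in every subalgebra $\mathcal A$. We therefore never need to identify $\mathcal A$ or find a formula for $Q$. The proof uses no spherical harmonics, integration or structure theory of ideals, and it has no case distinction on the spin.

The individual bracket formulas are of a familiar kind. The coordinates below are the usual ones on a Danielewski surface [KL, LR]. The degree-raising bracket in Step 2 is an explicit form of the easy case $j=1$ of [GGH, Lemma 2], and similar brackets appear in [JW] and [JC, §3.1]. The operator in Step 3 is Legendre's. Every formula we use is derived below.

## 3. Proof of Theorem B

For complex-valued functions write $[f,g]=i\{f,g\}$, and put
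$$u=S_1+iS_2,\qquad v=S_1-iS_2,\qquad z=S_3,\qquad w=uv=s^2-z^2 .$$
Then
$$[z,u]=u,\qquad [z,v]=-v,\qquad [u,v]=2z .$$
For a polynomial $g=g(z)$, the Leibniz rule gives
$$[u,g]=-u\,g',\qquad [v,g]=v\,g'. \tag{2}$$

The complex Lie algebra $L=\mathcal A+i\mathcal A$ contains $u,v,z$ and is closed under complex conjugation. Extend $Q$ complex-linearly to $L$. Condition (1) becomes $Q([f,g])=[Q(f),Q(g)]$, so $K=\ker Q$ is an ideal of $L$.

**Step 1: $L$ contains $u^n$ for some $n\ge2$.**

Take $f\in\mathcal A\setminus\mathcal P^1$. Using $uv=s^2-z^2$, write it as a finite sum
$$f=\sum_{m\ge0}u^m g_m(z)+\sum_{m>0}v^m h_m(z).$$
The operator $[z,\cdot\,]$ preserves $L$ and multiplies these terms by the distinct scalars $m$ and $-m$. Hence each term lies in $L$.

Some term lies outside $\operatorname{span}_{\mathbb C}\{1,u,v,z\}$. After conjugating if necessary, it has the form $u^m g(z)$ with $d=\deg g$ and $m+d\ge2$. By (2), applying $[u,\cdot\,]$ to it $d$ times gives a nonzero multiple of $u^{m+d}$.

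**Step 2: $K$ contains $u^n$ for some $n\ge2$.**

If $u^n\in L$, then $L$ also contains
$$[u^n,[v,u^n]]=[u^n,-2n\,z\,u^{n-1}]=2n^2\,u^{2n-1}.$$
Since $2n-1>n$ for $n\ge2$, it follows that $u^n\in L$ for infinitely many $n$. For each of these,
$$[Q(z),Q(u^n)]=n\,Q(u^n).$$
The operator $[Q(z),\cdot\,]$ on $\operatorname{End}V$ has only finitely many eigenvalues, so $Q(u^n)=0$ for some such $n\geq 2$.

**Step 3: $K$ contains $u$, $v$ and $z$.**

Take $n$ from Step 2. The conjugate $v^n$ of $u^n$ lies in $L$, so
$$[u^n,v^n]=2n^2\,z\,w^{n-1}\in K. \tag{3}$$
By (2), every polynomial $g(z)$ satisfies
$$[u,[v,g]]=2z\,g'-w\,g''=-(w\,g')'.$$
For $g=zw^k$ with $k\ge1$, the relations $w'=-2z$ and $z^2=s^2-w$ give $wg'=(2k+1)w^{k+1}-2ks^2w^k$. Therefore
$$[u,[v,zw^k]]=(2k+1)(2k+2)\,zw^k-4k^2s^2\,zw^{k-1}. \tag{4}$$
Since $s\ne0$, this shows that $zw^k\in K$ implies $zw^{k-1}\in K$. Descending from (3), we reach $z\in K$. Then $u=[z,u]$ and $v=[v,z]$ also lie in $K$, so $Q(S_1)=Q(S_2)=Q(S_3)=0$. $\qquad\blacksquare$

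For Theorem A(a) alone, $L$ contains every $u^n$ from the outset. The whole proof is then the eigenvalue observation in Step 2 together with (3) and (4).

## 4. Complements

The proof of Theorems A and B is complete. The same formulas also recover two further results of [GGH].

**Every $\mathcal A$ as in Theorem B contains $\mathcal O$.** This is [GGH, Proposition 3 and Lemma 4], the step that required Clebsch–Gordan coefficients.

By Step 2, $L$ contains $u^n$ and $v^n$ for arbitrarily large $n$. Applying (3) and (4) in $L$ shows that $zw^k\in L$ for all $k\geq 0$. Hence $z^l\in L$ for every odd $l$. By (2), $L$ then contains $u^mz^{l-m}$ and $v^mz^{l-m}$ for $0\le m\le l$. These functions span $\mathcal O+i\mathcal O$, because the substitution $uv=s^2-z^2$ preserves parity. Thus $\mathcal O\subseteq\mathcal A$.

**The only admissible quantization of $\mathcal P$ is the mean value over $S^2$.** By Theorem B and irreducibility, the Hilbert space is one-dimensional. An admissible quantization is therefore a real linear functional that vanishes on brackets and sends $1$ to $1$. The mean value is such a functional, by Stokes' theorem.

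For uniqueness, it suffices to show that $1$ and the brackets span $\mathcal P+i\mathcal P$. For $m>0$, the functions $u^mg(z)$ and $v^mg(z)$ are multiples of their own brackets with $z$. The powers of $z$ are obtained inductively from
$$[u,v]=2z,\qquad [u,[v,z^k]]=k(k+1)z^k-k(k-1)s^2z^{k-2}\quad(k\ge2).$$

**The restriction to polynomials in Theorem A(b) is necessary.** Let $J$ be the space of real smooth functions with compact support in the open northern hemisphere. Then $\mathcal P^1\cap J=0$, and $J$ is an ideal of the subalgebra $\mathcal P^1\oplus J$. Every spin representation of $\mathcal P^1$ therefore extends admissibly to this larger subalgebra, by setting $Q(J)=0$.
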